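\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\co}{^{\mathrm{co}}}
\newcommand{\Vop}{^{\mathrm{V}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Ind}{\mathbf{Ind}}
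\newcommand{\Topos}{\mathbf{Topos}}
\newcommand{\Flat}{\mathbf{Flat}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Min}{Min}

\title{The range and the fixed points of the\\
fundamental adjunction of relative topos theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Conventions and notation}

We follow the terminology of \cite{CZ}. Throughout, $(\cC,J)$ is a
small-generated site and $\sS=\Sh(\cC,J)$. An object of $\cC$ and its image in
$\sS$ are denoted by the same letter, and stacks on $(\cC,J)$ are identified
with stacks on $\sS$ for the canonical topology.

All toposes are Grothendieck toposes. The 2-cells of $\Topos$ are the natural
transformations between inverse images, and $(-)\co$ reverses them. Given a
subobject $U\subseteq X$, an object or arrow living over $X$ has a property
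\emph{over $U$} if its restriction to $U$ has it.

$\Ind_\cC$ is the 2-category of $\cC$-indexed categories with locally small,
possibly large, fibres. We fix a larger universe in which all these categories
are small. For $\bD$ in $\Ind_\cC$ we write $y^*$ for the transition functors,
$\bD\Vop$ for the fibrewise opposite, $s_J\bD$ for the stackification and
$\cG(\bD)$ for the Grothendieck construction. A sieve on an object $(X,a)$ of
$\cG(\bD)$ covers for the \emph{Giraud topology} $J_\bD$ when it contains the
cartesian arrows over some $J$-cover of $X$. One calls $\bD$ \emph{essentially
$J$-small} if the site $(\cG(\bD),J_\bD)$ is small-generated.

\section{Introduction}

This work determines where the fundamental adjunction of Caramello and Zanfa is
defined, and where it is an equivalence.

To an $\sS$-topos $\sE$ one attaches its stack of \emph{local sections}, and to
an essentially $J$-small indexed category $\bD$ its \emph{Giraud topos}:
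\[
\Gamma(\sE)(X)=\Topos\co/\sS\,(\sS/X,\sE),\qquad
\Lambda(\bD)=\Sh(\cG(\bD),J_\bD).
\]
The central result of \cite{CZ} (Theorem 5.3.5 and Corollary 5.3.7 there) is
the equivalence
\begin{equation}\label{eq:adj}
\Topos\co/\sS\,(\Lambda\bD,\sE)\simeq\Ind_\cC(\bD,\Gamma\sE),
\end{equation}
pseudonatural in $\sE$. It exhibits $\Lambda\bD$ as the $\bD$-weighted colimit
of the toposes $\sS/X$. For presheaves of sets more is proved: $\Gamma\Lambda$
is sheafification, and the adjunction restricts to an equivalence between
sheaves and \'etale toposes \cite[Proposition 6.1.3]{CZ}. For general indexed
categories the fixed points are not identified, and the introduction to
Chapter 5 of \cite{CZ} raises the problem of obtaining stackification from the
adjunction.

\subsection{An overview of the results}

Our first result is that the size hypothesis is exactly right. \emph{The
$\bD$-weighted colimit of the toposes $\sS/X$ exists if and only if $\bD$ is
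essentially $J$-small} (Theorem \ref{thm:range}).

Our main result describes the \emph{fixed points}, that is, the essentially
$J$-small stacks whose unit $\bD\to\Gamma\Lambda\bD$ is an equivalence. A
subobject $U\subseteq X$ is called \emph{widespread} if its closed complement
in $\sS/X$ is a Boolean topos. These closed complements are all pullbacks of a
single Boolean topos $\delta:\sB\to\sS$. Theorem \ref{thm:main} says that, over
any base, an essentially $J$-small stack $\bD$ is a fixed point if and only if
\begin{enumerate}[(a)]
\item each arrow of $\bD(X)$ is invertible over a widespread subobject of $X$;
\item $\delta^*\bD$ is a fixed point over $\sB$;
\item for $a$ in $\bD(X)$, each arrow $b\to\delta^*a$ of
$(\delta^*\bD)(\delta^*X)$ is invertible over $\delta^*U$ for some widespread
$U\subseteq X$.
\end{enumerate}
Condition (b) reduces to an explicit chain condition precisely when $\sB$
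satisfies dependent choice (Proposition \ref{prop:chain}). Three consequences
are worked out in Section \ref{sec:special}.
\begin{enumerate}[(1)]
\item The fixed points are just the essentially $J$-small stacks of groupoids
if and only if the internal group $\Aut(\Omega)$ of $\sS$ is trivial. This is
the case for simplicial sets and for big Zariski toposes.
\item On a $T_0$ space, such a stack of categories is fixed if and only if each
of its local objects is minimal outside a closed discrete set, and its stalks
at locally closed points satisfy the chain condition. There is a similar
classification over every \'etendue.
\item Over every presheaf topos there is an explicit fibrewise classification.
\end{enumerate}
When dependent choice fails in $\sB$ we do not simplify (b) further. We show
that in that generality it cannot be tested on subcategories of any size fixed
in advance (Proposition \ref{prop:nobound}). Section \ref{sec:stackification}
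draws the consequences for stackification.

\subsection{Relation with earlier work}

Diaconescu's theorem describes the local sections of an internal presheaf topos
by flat functors \cite[B3.2.7]{El}. Bartoli and Caramello extended it to
relative sites \cite{BC1}, and proved that Giraud toposes are invariant under
stackification \cite{BC2} and stable under pullback \cite{BC3}. The work
closest to ours is Bunge's \cite{B77,B79}. She showed that the local sections
compute the stackification of an internal \emph{groupoid}, and that for an
internal category the \emph{$\sS$-essential} ones compute the stackification of
its Karoubi envelope. These results leave open for which categories \emph{all}
local sections come from the stackification, which is the question treated
here.

For $\sS=\Set$, Theorem \ref{thm:range} amounts to the theorem of Freyd and
Street \cite{FS}, whose functor of retracts we adapt to intuitionistic logic.
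Over $\Set$ the fixed points are, up to variance and the splitting of
idempotents, the perfect categories of Isbell and Fountain \cite{I71,I76,F}.
The sufficiency argument in Proposition \ref{prop:chain} is a version of
theirs. Conditions (a) and (c) are vacuous in that case. Widespread subobjects
and their relation with $\Aut(\Omega)$ are due to Higgs and Johnstone
\cite{J79}. Closed subtoposes of slices serve as test objects, for a different
problem, in \cite{H}.

\section{Preliminaries}

We collect here the standard facts that translate our questions into the
internal logic of $\sS$.

\subsection{Internal presentations}

Let $\sS^+$ be the topos of sheaves on $(\cC,J)$ with values in the larger
universe. The inclusion $\sS\subseteq\sS^+$ commutes with sheafification, and
$\sS$ is closed under finite limits, small colimits, subobjects, quotients and
power objects. The same holds in slices over objects of $\sS$.

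Given $\bD$ in $\Ind_\cC$, replace it by an equivalent strict indexed category
and sheafify its presheaves of objects and of arrows. This gives an internal
category $D^+$ in $\sS^+$ with the same stackification as $\bD$. The objects
$a$ of the fibres $\bD(X)$ give a jointly epic family of maps $a:X\to D_0^+$.
Since the fibres are locally small, the hom-object $D^+(a,b)$ lies in $\sS/X$
for all $a,b$ in $\bD(X)$.

For a small set $\Sigma$ of objects of $\cG(\bD)$, let
$K_\Sigma\subseteq D_0^+$ be the closure under internal isomorphism of the
image of $\coprod_{(X,a)\in\Sigma}X\to D_0^+$.

\begin{lemma}\label{lem:pres}
$\bD$ is essentially $J$-small if and only if $K_\Sigma=D_0^+$ for some small
$\Sigma$. In this case $s_J\bD$ is the stackification of an internal category
$D$ in $\sS$, which can be chosen to contain any prescribed object of $\bD$.
\end{lemma}

\begin{proof}
Fix a small dense subcategory $\mathcal A$ of $\cC$. The equality
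$K_\Sigma=D_0^+$ says that for each $(X,a)$ there is a cover of $X$ by arrows
$y:Y\to X$, with $Y$ in $\mathcal A$, such that $y^*a\cong z^*a'$ for some
$(X',a')\in\Sigma$ and $z:Y\to X'$. If it holds, the objects $(Y,z^*a')$ form a
small $J_\bD$-dense set.

Conversely, let $\Sigma$ be small and $J_\bD$-dense. For each $(X,a)$ there is
a cover by arrows $y:Y\to X$, with $Y$ in $\mathcal A$, such that the cartesian
arrow $(Y,y^*a)\to(X,a)$ factors through some $(X',a')\in\Sigma$. If the first
factor lies over $z:Y\to X'$, then $y^*a$ is a retract of $z^*a'$. An object of
a locally small category has only a small set of retracts up to isomorphism.
So the retracts of the objects $z^*a'$ provide a small $\Sigma'$ with
$K_{\Sigma'}=D_0^+$.

Finally, if $K_\Sigma=D_0^+$, let $D$ have object of objects
$\coprod_{(X,a)\in\Sigma}X$ and hom-objects pulled back from $D^+$. It lies in
$\sS$, and $D\to D^+$ is internally fully faithful and essentially surjective.
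Any object can be added to $\Sigma$.
\end{proof}

We say that such a $D$ \emph{presents} $s_J\bD$. For $g:\sF\to\sS$, the inverse
image stack $g^*s_J\bD$ is presented by $g^*D$.

\subsection{Flat functors and the unit}

Let $D$ be an internal category in $\sS$. For an $\sS$-topos $g:\sF\to\sS$, let
$\Flat_D(\sF)$ be the category of covariant internal functors on $g^*D$ whose
category of elements is internally cofiltered. Flatness says that certain maps
built from finite limits are epimorphisms. It is therefore preserved by inverse
images and reflected by jointly surjective families of geometric morphisms. The
object $\Iso(D)\subseteq D_1$ of invertible arrows is a finite limit, so it too
commutes with inverse images.

Put $h^a=D(a,-)$. An element $x\in F(a)$ is \emph{universal} if the induced map
$\hat x:h^a\to F$ is invertible. For $F$ in $\Flat_D(\sS/X)$ we also write $F$
for its object of elements, and $R_F\subseteq F$ for the subobject of universal
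elements. We call $F$ \emph{locally representable} if $R_F\to X$ is epic.
Universal elements remain universal under inverse images, but in general new
ones may appear.

If $D$ is a groupoid, every element of a flat functor is universal. Indeed, a
cofiltered groupoid has exactly one arrow between any two objects.

\begin{prop}\label{prop:unit}
Let $\bD$ be essentially $J$-small and let $D$ present $s_J\bD$. Then
$\Gamma\Lambda\bD(X)\simeq\Flat_D(\sS/X)\op$, and the unit identifies $s_J\bD$
with the full substack of locally representable functors.
\end{prop}

\begin{proof}
$\Gamma$ takes values in stacks \cite[Lemma 5.3.9]{CZ}, so by \eqref{eq:adj}
the topos $\Lambda\bD$ depends only on $s_J\bD$. Thus
$\Lambda\bD\simeq\Lambda D\simeq[D\op,\sS]$ by \cite[\S5.4]{CZ}. Diaconescu's
theorem gives $\Topos/\sS\,(\sF,[D\op,\sS])\simeq\Flat_D(\sF)$. The unit sends
an object $a$ of $D$ to evaluation at $a$, which corresponds to $h^a$. By the
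Yoneda lemma it is fully faithful on $D$. Since its codomain is a stack, the
objects that are locally in its image form the stackification of $D$.
\end{proof}

Hence the stack presented by $D$ is a fixed point if and only if every flat
functor on $D$, in every slice of $\sS$, is locally representable. In
particular, essentially $J$-small stacks of groupoids are fixed points.

\section{The range of the adjunction}

We first prove the converse of \cite[Theorem 5.3.5]{CZ}. Write $\sS/-$ for the
canonical stack $X\mapsto\sS/X$.

\begin{thm}\label{thm:range}
For $\bD$ in $\Ind_\cC$ the following are equivalent:
\begin{enumerate}[(i)]
\item the diagram $X\mapsto\sS/X$ has a $\bD$-weighted pseudocolimit in
$\Topos\co/\sS$;
\item the category $\Ind_\cC(\bD\Vop,\sS/-)$ of relative presheaves on $\bD$ is
locally small;
\item $\bD$ is essentially $J$-small.
\end{enumerate}
\end{thm}

\begin{proof}
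(iii)$\Rightarrow$(i) is \eqref{eq:adj}.

(i)$\Rightarrow$(ii). Let $\mathscr L$ be the colimit and $\sS[\mathbb O]$ the
object classifier over $\sS$. Then
$\Gamma(\sS[\mathbb O])\simeq(\sS/-)\Vop$, so
\[
\mathscr L\simeq\Topos\co/\sS\,(\mathscr L,\sS[\mathbb O])\op
\simeq\Ind_\cC(\bD,(\sS/-)\Vop)\op\simeq\Ind_\cC(\bD\Vop,\sS/-).
\]

(ii)$\Rightarrow$(iii). We argue in the internal logic of $\sS^+$. For an
object $a$ of $D^+$, let $Q(a)$ be the set of isomorphism classes of split
epimorphisms $r:a\to c$, and let $T(a)$ be the power set of $Q(a)$. For
$f:b\to a$ and $A\in T(a)$ put
\[
T(f)(A)=\{[rf]\mid [r]\in A,\ rf\text{ is a split epimorphism}\}.
\]
If $rfg$ is split then so is $rf$, so $T$ is a presheaf on $D^+$. If $s$ is a
section of $r$, the idempotent $sr$ determines $[r]$. Hence $Q(a)$ is a
subquotient of $D^+(a,a)$, and $T(a)$ lies in $\sS/X$ for each $a$ in $\bD(X)$.
Thus $T$ defines an object of $\Ind_\cC(\bD\Vop,\sS/-)$.

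For each small $\Sigma$, the formula
\[
\theta^\Sigma_a(A)=\{[r:a\to c]\in A\mid c\in K_\Sigma\}
\]
defines an endomorphism of $T$, because $T(f)$ does not change codomains. It
determines $K_\Sigma$, since $a\in K_\Sigma$ if and only if
$[1_a]\in\theta^\Sigma_a(\{[1_a]\})$. By (ii), the subobjects $K_\Sigma$ form a
small set. Choose one $\Sigma$ for each of them, and let $\Sigma_0$ be the
union of the chosen sets. Then $K_{\Sigma_0}$ contains every $K_\Sigma$, so it
equals $D_0^+$. Lemma \ref{lem:pres} concludes the proof.
\end{proof}

\begin{remark}
If $\sS$ is non-degenerate then $\Gamma(\sS[\mathbb O])$ is not essentially
$J$-small. Its fibre over $1$ is $\sS\op$, whereas a stack presented by an
internal category has essentially small fibres. So \cite[Corollary 5.3.7]{CZ}
has to be read in the form \eqref{eq:adj}, with $\Lambda$ a partially defined
left adjoint. Theorem \ref{thm:range} identifies its domain.
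\end{remark}

\section{The Boolean locus of a topos}

We now construct $\delta:\sB\to\sS$ and establish the three properties of it on
which the main theorem rests.

\subsection{Widespread subobjects}

\begin{defn}
The \emph{Higgs object} of $\sS$ is
\[
W=\{q\in\Omega\mid\forall p\in\Omega\ (p\vee(p\Rightarrow q))\}.
\]
A subobject is \emph{widespread} if its characteristic map factors through $W$.
\end{defn}

The object $W$ is isomorphic to the internal group $\Aut(\Omega)$ \cite{J79}.
We use this fact only to rephrase the condition $W=\{\top\}$.

For $U\subseteq X$, let $\sZ_U$ be the closed subtopos of $\sS/X$ complementary
to $U$. It consists of the objects that are terminal over $U$. The next lemma
is known, and we include its proof for completeness.

\begin{lemma}\label{lem:wide}\leavevmode
\begin{enumerate}[(i)]
\item Being widespread is a local property, stable under pullback, enlargement
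and finite intersection.
\item $U$ is widespread if and only if $\sZ_U$ is Boolean.
\item For $q,q'\in W$ one has $q=\top\ \vee\ q'=\top\ \vee\ q=q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Factoring through $W$ is local and stable under pullback. The formula
$p\vee(p\Rightarrow q)$ is monotone in $q$ and commutes with finite meets in
$q$.

(ii) The subobject classifier of the closed complement of $q$ is the interval
$[q,\top]$. It is Boolean if and only if $p\vee(p\Rightarrow q)$ holds for all
$p\geq q$. The value of this formula does not change when $p$ is replaced by
$p\vee q$, so the restriction $p\geq q$ can be dropped.

(iii) Distribute the conjunction of $q\vee(q\Rightarrow q')$ and
$q'\vee(q'\Rightarrow q)$.
\end{proof}

\subsection{The universal closed Boolean subtopos}

\begin{defn}
The \emph{Boolean locus} $\sB$ of $\sS$ is the closed subtopos of $\sS/W$
complementary to $\top:1\to W$. We write $\delta:\sB\to\sS/W\to\sS$ for its
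structure morphism.
\end{defn}

The topos $\sB$ is Boolean by Lemma \ref{lem:wide}(ii). The morphism $\delta$
is localic, being an inclusion followed by an \'etale morphism.

\begin{prop}\label{prop:locus}\leavevmode
\begin{enumerate}[(i)]
\item There is a geometric morphism $\gamma:\mathscr N\to\sS$ such that
$\gamma^*$ inverts every widespread inclusion, and $\gamma,\delta$ are jointly
surjective.
\item Let $U\subseteq X$ be widespread. Then $\delta^*$ is an equivalence from
the category of objects of $\sS/X$ that are terminal over $U$ to the category
of objects of $\sB/\delta^*X$ that are terminal over $\delta^*U$.
\item Let $\phi$ be an arrow of $\sS/X$ and $U$ the largest subobject of $X$
over which it is invertible. If $U$ is widespread, then $\delta^*U$ is the
largest subobject of $\delta^*X$ over which $\delta^*\phi$ is invertible.
\end{enumerate}
\end{prop}

\begin{proof}
A lift of $g:\sF\to\sS$ along $\delta$ is the same thing as a global element of
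$g^*W$ disjoint from $g^*\top$. The formula of Lemma \ref{lem:wide}(iii) is
geometric, so it holds for $g^*W$. Hence a lift, if it exists, is unique up to
a unique isomorphism.

(i) By Barr's theorem \cite[IX.9]{MM} there is a surjection $g:\sF\to\sS$ with
$\sF$ Boolean. The complement $N$ of $g^*\top$ in $g^*W$ is subterminal, by the
same formula. The restriction of $g$ to $\sF/N$ lifts along $\delta$. Let
$\gamma$ be its restriction to $\sF/\neg N$. Then $\gamma^*$ inverts
$\top:1\to W$, and hence all its pullbacks.

(ii) The two categories are $\sZ_U$ and
$\sZ_{\delta^*U}\simeq\sZ_U\times_\sS\sB$, and the functor is the inverse image
of the projection. The characteristic map $X\to W$ of $U$ induces a lift of
$\sZ_U\to\sS$ along $\delta$. So every morphism $\sF\to\sZ_U$ lifts to the
pullback, uniquely up to a unique isomorphism. The projection is therefore an
equivalence.

(iii) Let $V\supseteq\delta^*U$ be the largest subobject over which
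$\delta^*\phi$ is invertible. By (ii), $V=\delta^*U'$ for some
$U\subseteq U'\subseteq X$. The arrow $\gamma^*\phi$ is invertible because
$\gamma^*U=\gamma^*X$. By (i), $\phi$ is invertible over $U'$, so $U'=U$.
\end{proof}

\begin{exs}\label{exs:locus}\leavevmode
\begin{enumerate}[(i)]
\item Let $\sS=\Sh(T)$ for a $T_0$ space $T$. A $T_0$ space has a Boolean frame
of opens only if it is discrete. So an inclusion of opens $U\subseteq V$ is
widespread if and only if $V\setminus U$ is discrete. The stalk $W_t$ has
exactly one element other than $\top$ if $\{t\}$ is locally closed, and none
otherwise. These elements form a closed subspace of the \'etale space of $W$,
which is discrete since $\sB$ is Boolean. Thus $\sB$ is the topos of families
of sets indexed by the locally closed points, and $\delta^*$ takes stalks.

\item Let $\sS=[\cC\op,\Set]$ with $\cC$ small (compare \cite{J79}). For a
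sieve $U$ on $X$, the topos $\sZ_U$ is that of presheaves on the full
subcategory of $\cC/X$ of arrows outside $U$. It is Boolean if and only if this
category is a groupoid. If $U$ is proper, the category contains the terminal
object $1_X$, so the condition says that $U$ is the set of non-invertible
arrows. This set is a sieve exactly when every split epimorphism onto $X$ is
invertible. Let $\cM$ be the groupoid of such objects $X$ and their
isomorphisms. The elements of $W$ other than $\top$ form a category isomorphic
to $\cM$. Hence $\sB\simeq[\cM\op,\Set]$, and $\delta^*$ is restriction. For
simplicial sets $\cM$ is empty, so $W=\{\top\}$.

\item In a big Zariski topos $W=\{\top\}$. Take $q\in W(A)$, and at the stage
$A[x]$ let $p$ be the formula $x=0$. There are polynomials $f_i$ generating the
unit ideal such that on each $A[x]_{f_i}$ either $p$ or $p\Rightarrow q$ holds.
In the first case this ring is zero, as $x$ is not a zero divisor. In both
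cases $q$ holds on $A[x]_{f_i}/(x)=A_{f_i(0)}$, and these rings cover $A$.
\end{enumerate}
\end{exs}

\section{The fixed points}

In this section $\bD$ is an essentially $J$-small stack, presented by an
internal category $D$. We need two ways of producing flat functors. The first
glues two representables along a truth value.

\begin{lemma}\label{lem:glue}
If $\bD$ is a fixed point, then $\Iso(D)\subseteq D_1$ is widespread.
\end{lemma}

\begin{proof}
Work over $X=D_1\times\Omega$, with its generic arrow $f:b\to a$ and its
generic truth value $p$, regarded as a subterminal object. Let $F$ be the
pushout of
\[
h^a\longleftarrow h^a\times p\xrightarrow{\ h^f\times p\ }h^b\times p,
\]
and let $x\in F(a)$ be the image of $1_a$. On the open subtopos defined by $p$
we have $(F,x)\cong(h^b,f)$. On its closed complement we have
$(F,x)\cong(h^a,1_a)$. The two subtoposes are jointly surjective, so $F$ is
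flat.

By hypothesis, after passing to a cover of $X$ there is a universal element
$z\in F(c)$. Write $x=gz$ with $g:c\to a$. On the closed complement of $p$ both
$x$ and $z$ are universal, so $g$ is invertible there. Since $\Iso(D)$ commutes
with inverse images, this says that
\[
p\ \vee\ (g\text{ is invertible}).
\]
If $g$ is invertible then $x$ is universal. If moreover $p$ holds, then $f$ is
a universal element of $h^b$, that is, an isomorphism. We have proved
$p\vee(p\Rightarrow f\text{ is invertible})$.
\end{proof}

The second construction lifts pointed flat functors from $\sB$ to $\sS$.

\begin{lemma}\label{lem:lift}
Suppose that $\Iso(D)\subseteq D_1$ is widespread. Let $a:X\to D_0$ be a map of
$\sS$, let $G$ be in $\Flat_D(\sB/\delta^*X)$, and let $\xi$ be a global
element of $G(\delta^*a)$. Then there are $F$ in $\Flat_D(\sS/X)$ and a global
element $x$ of $F(a)$ such that $(\delta^*F,\delta^*x)\cong(G,\xi)$.
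\end{lemma}

\begin{proof}
Let $E$ be the internal slice category $D/a$ in $\sS/X$, and $\pi$ its
projection to $D$. The invertible arrows into $a$ form a widespread subobject
$U_0\subseteq E_0$. For $n=1,2$, let $U_n\subseteq E_n$ consist of the strings
of $n$ composable arrows with all vertices in $U_0$. These subobjects are
widespread by Lemma \ref{lem:wide}(i).

Define a functor $G'$ on $\delta^*E$ by
\[
G'(f:b\to\delta^*a)=\{y\in G(b)\mid fy=\xi\}.
\]
Its category of elements is the slice over $\xi$ of the category of elements of
$G$. A slice of a cofiltered category is cofiltered, and its projection is an
initial functor. Hence $G'$ is flat and its left Kan extension along
$\delta^*\pi$ is $G$. Moreover, $G'$ is terminal over $\delta^*U_0$.

An internal functor on $E$ consists of an object over $E_0$ and an action map
between its two pullbacks to $E_1$, subject to one equation over $E_0$ and one
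over $E_2$. We apply Proposition \ref{prop:locus}(ii) to the subobjects $U_n$.
Essential surjectivity gives an object $F'$ over $E_0$, terminal over $U_0$,
with $\delta^*F'\cong G'$. Fullness lifts the action map, and faithfulness
gives the two equations. So $F'$ is a functor on $E$ lifting $G'$.

Since $\gamma^*U_0=\gamma^*E_0$, the functor $\gamma^*F'$ is terminal, and
$\gamma^*E$ is an inhabited category all of whose objects are terminal. So
$\gamma^*F'$ is flat. As $\delta^*F'$ is flat too, $F'$ is flat by Proposition
\ref{prop:locus}(i).

Let $F$ be the left Kan extension of $F'$ along $\pi$, and $x$ the image of the
unique element of $F'(1_a)$. The functor $F$ is a filtered colimit of
representables, hence flat. Left Kan extensions commute with $\delta^*$, so
$(\delta^*F,\delta^*x)\cong(G,\xi)$.
\end{proof}

\begin{thm}\label{thm:main}
An essentially $J$-small stack $\bD$ is a fixed point of the fundamental
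adjunction if and only if the following conditions hold.
\begin{enumerate}[(a)]
\item For $X$ in $\cC$, every arrow of $\bD(X)$ is invertible over some
widespread subobject of $X$.
\item The stack $\delta^*\bD$ is a fixed point over the Boolean topos $\sB$.
\item For $X$ in $\cC$, $a$ in $\bD(X)$ and $u:b\to\delta^*a$ in
$(\delta^*\bD)(\delta^*X)$, there is a widespread $U\subseteq X$ such that $u$
is invertible over $\delta^*U$.
\end{enumerate}
\end{thm}

\begin{proof}
Arrows of $\bD$ are locally isomorphic to arrows of $D$. So (a) says that
$\Iso(D)\subseteq D_1$ is widespread. By Proposition \ref{prop:unit}, we regard
objects of $\bD$ and of $\delta^*\bD$ as locally representable functors.

\emph{Necessity.} Condition (a) is Lemma \ref{lem:glue}, so Lemma
\ref{lem:lift} is available.

For (b), let $G$ be in $\Flat_D(\sB/Y)$. To prove that it is locally
representable we may replace $Y$ by a cover. So we may assume that $G$ has a
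global element $\xi$, lying over some $\alpha:Y\to\delta^*D_0$. Since $\delta$
is localic, we may also assume that $Y$ is a subobject of some $\delta^*X'$.
Put $X=X'\times D_0$ and let $a:X\to D_0$ be the projection. The graph of
$\alpha$ embeds $Y$ in $\delta^*X$, and $\alpha$ is the restriction of
$\delta^*a$. As $\sB$ is Boolean, we can extend $(G,\xi)$ to $\delta^*X$ by
taking $(h^{\delta^*a},1)$ on the complement of $Y$. By Lemma \ref{lem:lift}
the extension is $\delta^*F$ for a flat $F$ over $X$. This $F$ is locally
representable by hypothesis, and hence so is $G$.

For (c), choose $D$ so that it contains $a$. The arrow $u$ is a global element
of $G(\delta^*a)$, where $G$ is the flat functor corresponding to $b$. Let
$(F,x)$ be the lift given by Lemma \ref{lem:lift}. Since $F$ is locally
representable, $x$ is an arrow $f:b'\to a$ of $\bD(X)$, and $\delta^*f\cong u$.
Now apply (a) to $f$.

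\emph{Sufficiency.} By (a), $\gamma^*D$ is a groupoid. Let $F$ be in
$\Flat_D(\sS/X)$. We first show that $R_F\subseteq F$ is widespread.

Take $Y$ in $\cC$ and an element $x:Y\to F$, lying over $a:Y\to D_0$. Consider
the map $\hat x:h^a\to F|_Y$ over $Y$. By (b), $\delta^*(F|_Y)$ is locally
representable, so $\delta^*\hat x$ corresponds to an arrow $b\to\delta^*a$ of
$(\delta^*\bD)(\delta^*Y)$. By (c), it is invertible over $\delta^*U$ for some
widespread $U\subseteq Y$. The map $\gamma^*\hat x$ is invertible because
$\gamma^*D$ is a groupoid. By Proposition \ref{prop:locus}(i), $\hat x$ is
invertible over $U$. Thus $x^*R_F$ contains $U$ and is widespread. The elements
$x$ cover $F$, so $R_F$ is widespread.

Now $R_F$ is the largest subobject of $F$ over which the map $\hat x$ attached
to the generic element is invertible. Proposition \ref{prop:locus}(iii)
therefore gives $\delta^*R_F=R_{\delta^*F}$, which covers $\delta^*X$ by (b).
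Also $\gamma^*R_F=\gamma^*F$, which covers $\gamma^*X$ because $F$ is flat. By
Proposition \ref{prop:locus}(i), $R_F\to X$ is epic.
\end{proof}

To describe the corresponding toposes, call a local section
\emph{$\sS$-essential} if its inverse image has an $\sS$-indexed left adjoint.
We use two results of Bunge \cite{B77,B79}. First, an $\sS$-topos is of the
form $[D\op,\sS]$ if and only if it has a surjective $\sS$-essential local
section. Second, the $\sS$-essential local sections of $[D\op,\sS]$ form the
stackification of the Karoubi envelope $\overline D$ of $D$.

\begin{cor}
$\Lambda$ and $\Gamma$ restrict to an equivalence between the 2-category of
essentially $J$-small stacks satisfying \textup{(a)--(c)} and the full
sub-2-category of $\Topos\co/\sS$ on the toposes whose local sections are
jointly surjective and all $\sS$-essential.
\end{cor}

\begin{proof}
By \eqref{eq:adj}, $\Lambda$ is 2-fully faithful on fixed points, with inverse
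$\Gamma$. The Giraud topos of a fixed point has both properties, by the results
just recalled.

Conversely, let $\sE$ have both properties, and fix a small generating set of
it. For each proper subobject of a generator, choose a local section that does
not invert its inclusion. These sections assemble into a surjection
$\sS/X\to\sE$, which is $\sS$-essential by hypothesis. Hence
$\sE\simeq[D\op,\sS]\simeq\Lambda\overline D$ for some $D$, and $\Gamma\sE$ is
the stackification of $\overline D$. This stack is thus a fixed point with
Giraud topos $\sE$.
\end{proof}

\section{The Boolean setting}

It remains to examine condition (b). In this section $\sB$ is any Boolean
topos, so its internal logic is classical.

\begin{defn}
An internal category satisfies the \emph{chain condition} if the following is
internally valid. For every inverse sequence
$(f_{km}:a_k\to a_m)_{k\geq m}$ there are a cone $(p_m:c\to a_m)_m$, an index
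$n$ and an arrow $r:a_n\to c$ such that
\begin{equation}\label{eq:chain}
rp_n=1_c,\qquad
\forall m\ \exists k\geq m,n\quad f_{km}=p_m\,r\,f_{kn}.
\end{equation}
\end{defn}

These equations say that the class of $r$ is a universal element of the flat
functor $\colim_m h^{a_m}$. For a poset we obtain the descending chain
condition. By \emph{dependent choice} we mean the internal statement, in all
slices, that for a total relation $R$ on $T$ and $t\in T$ there is an
$R$-sequence starting at $t$.

\begin{prop}\label{prop:chain}
An internal category presenting a fixed point over $\sB$ satisfies the chain
condition. The converse holds for all internal categories if and only if $\sB$
satisfies dependent choice.
\end{prop}

\begin{proof}
For the first claim, consider $\colim_m h^{a_m}$ over the object of all inverse
sequences.

Assume dependent choice and the chain condition. Let $F$ be flat, and argue
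internally. Suppose that no element generates $F$. By cofilteredness, each
element $x$ is then the image of an element outside the subfunctor
$\langle x\rangle$ that it generates. So there are an inverse sequence and
compatible elements $x_m\in F(a_m)$ with $x_{m+1}\notin\langle x_m\rangle$. But
\eqref{eq:chain} for $m=n+1$ gives
$x_{n+1}=f_{k,n+1}x_k=p_{n+1}rx_n$, a contradiction.

Let then $x\in F(a)$ generate $F$, and put $M=\{e:a\to a\mid ex=x\}$. For
parallel arrows $s,t$ out of $a$ we have
\begin{equation}\label{eq:eq}
sx=tx\ \Longrightarrow\ se=te\text{ for some }e\in M.
\end{equation}
Indeed, flatness gives $g$ and $z$ with $gz=x$ and $sg=tg$. Write $z=g'x$ and
take $e=gg'$.

Suppose that for each $f\in M$ there is $s\in M$ with $sf\neq f$. By
\eqref{eq:eq} and dependent choice there are $e_j,s_j\in M$ such that the
products $f_j=e_1\cdots e_j$ satisfy $s_jf_j\neq f_j$ and
$s_jf_{j+1}=f_{j+1}$. Apply \eqref{eq:chain}, with $m=0$, to the inverse
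sequence with transition maps $e_j$. It gives $f_k=p_0rf_{kn}$ for some $k$.
Since $p_0=f_{k+1}p_{k+1}$ we have $s_kp_0=p_0$. Hence $s_kf_k=f_k$, a
contradiction.

So some $e\in M$ satisfies $se=e$ for all $s\in M$. It is idempotent, and by
\eqref{eq:eq} we have $sx=tx$ if and only if $se=te$. Therefore $F$ is the
colimit of the sequence $h^a\to h^a\to\cdots$ induced by $e$. It is
representable by the chain condition.

Now assume that dependent choice fails. Over some non-zero object $Y$ there are
a total relation $R$ on an object $T$ and an element $t$ at which no
$R$-sequence starts. Let $P$ be the set of finite lists in $T$ containing $t$.
Put $l'<l$ if $l'$ is longer than $l$ and contains every entry of $l$ together
with an $R$-successor of it. Any two lists have a common strict lower bound. So
$P$ is a filter without a least element, that is, the terminal functor on $P$
is flat and nowhere representable.

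A strictly descending sequence $(l_n)$ would give an $R$-sequence: take $t_0=t$
and let $t_{n+1}$ be the first successor of $t_n$ in $l_{n+1}$. Hence every
descending sequence is eventually constant. The disjoint union of the posets
$P$ over $Y$ is thus an internal poset of $\sB$ which satisfies the chain
condition and does not present a fixed point.
\end{proof}

Allowing larger test diagrams does not repair the criterion. Below, an internal
poset is called \emph{fixed} if it presents a fixed point.

\begin{prop}\label{prop:nobound}
For every infinite cardinal $\kappa$ there are an atomic topos and an internal
poset in it which is not fixed, although each of its subposets with fewer than
$\kappa$ atoms is fixed.
\end{prop}

\begin{proof}
Let $V$ be an infinite-dimensional vector space over a field of cardinality
$\kappa$. Give $G=\mathrm{GL}(V)$ the topology of pointwise convergence, and
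consider the topos of continuous $G$-sets. A flat functor on a poset, over the
atom $G/H$, is an $H$-invariant filter. It is locally representable if and only
if the filter has a least element.

Let $P$ be the set of finite subsets of $V$, with $S'<S$ if $S'\supset S$ and
$S'$ has strictly larger span. Then $P$ is itself a filter without a least
element, so it is not fixed.

Let $P'$ be a $G$-invariant subposet which is not fixed. It has a filter $\Phi$
without a least element, invariant under the pointwise stabilizer $H$ of some
finite-dimensional subspace $V_0$. The spans of members of $\Phi$ have
unbounded dimension, so some $S\in\Phi$ contains a vector $v\notin V_0$. For
each scalar $\lambda\neq0$, some $h\in H$ sends $v$ to $\lambda v$. A lower
bound of $S$ and $hS$ in $\Phi$ contains both $v$ and $\lambda v$. But only
finitely many scalars occur as ratios of non-zero vectors in a given finite
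set, and they depend only on its $G$-orbit. So $P'$ has at least $\kappa$
orbits.
\end{proof}

\section{The specialization to particular bases}\label{sec:special}

We now read off the fixed points in the main classes of examples. All stacks in
this section are essentially $J$-small.

\subsection{Bases over which only groupoids are fixed}

\begin{cor}\label{cor:groupoids}
The fixed points over $\sS$ are exactly the stacks of groupoids if and only if
$W=\{\top\}$, that is, if and only if the internal group $\Aut(\Omega)$ is
trivial. This holds for simplicial sets and for big Zariski toposes.
\end{cor}

\begin{proof}
Stacks of groupoids are always fixed. If $W=\{\top\}$, condition (a) excludes
all other stacks.

For the converse, let $P$ be the disjoint union over $q\in W$ of the posets
$\{0_q\leq1_q\}$ in which $0_q=1_q$ if and only if $q$. A filter $\Phi$ of $P$
lies over a single $q$ and contains $1_q$. Let $p$ be the truth value of
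$0_q\in\Phi$. If $p$ holds, $0_q$ is the least element of $\Phi$. If
$p\Rightarrow q$ holds, $1_q$ is. Since $q\in W$, the poset $P$ is fixed. It is
a groupoid only if $W=\{\top\}$. The last claim follows from Examples
\ref{exs:locus}.
\end{proof}

\subsection{\'Etendues and topological spaces}

Call an object of a category \emph{minimal} if every arrow into it is
invertible. For $a$ in $\bD(X)$, let $\Min(a)\subseteq X$ be the largest
subobject over which $a$ and all its restrictions are minimal.

\begin{cor}\label{cor:etendue}
Let $\sS$ be an \'etendue, for instance a localic topos, and let $D$ present
$\bD$. Then $\bD$ is a fixed point if and only if $\Min(a)$ is widespread for
every object $a$ of $\bD$, and $\delta^*D$ satisfies the chain condition.
\end{cor}

\begin{proof}
The objects $X$ of $\cC$ with $\sS/X$ localic generate $\sS$. For such an $X$
the topos $\sB/\delta^*X$ is Boolean and localic, so it satisfies the axiom of
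choice. Hence $\sB$ satisfies dependent choice, and (b) is the chain condition
by Proposition \ref{prop:chain}.

The object $a$ is minimal over $U$ when the inclusion of the invertible arrows
into $a$ among all arrows into $a$ is an isomorphism over $U$. This property is
preserved by inverse images. So if every $\Min(a)$ is widespread, then (a) and
(c) hold.

Assume conversely (a) and (c). As the claim is local, take $a:X\to D_0$ with
$X$ as above. The object of non-invertible arrows into $\delta^*a$ has a
section over its support $V\subseteq\delta^*X$. Extend this section by the
identity of $\delta^*a$ on the complement of $V$. By (c), there is a widespread
$U$ with $\delta^*U\cap V=0$. Over $U$, the inclusion above is therefore
inverted by $\delta^*$. By (a) it is also inverted by $\gamma^*$. Hence
$U\subseteq\Min(a)$.
\end{proof}

\begin{cor}
A stack $\bD$ on a $T_0$ space $T$ is a fixed point if and only if:
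\begin{enumerate}[(i)]
\item for each open $V$ and each $a$ in $\bD(V)$, the points $t\in V$ at which
the germ $a_t$ is not minimal in the stalk $\bD_t$ form a closed discrete
subset of $V$;
\item the stalk at each locally closed point satisfies the chain condition.
\end{enumerate}
\end{cor}

\begin{proof}
The complement of $\Min(a)$ in $V$ is the closure of the set in (i). Now apply
Corollary \ref{cor:etendue} and Example \ref{exs:locus}(i).
\end{proof}

On the real line, for instance, the constant sheaf of posets $\{0<1\}$ is not
fixed, although all its stalks are fixed over $\Set$. The sheaf of
$\mathbb N$-valued functions with closed discrete support, ordered pointwise,
is fixed, although none of its stalks is a groupoid.

\subsection{Presheaf toposes}

\begin{cor}\label{cor:presheaf}
Let $\cC$ be small, $J$ trivial, and $\cM$ as in Example
\textup{\ref{exs:locus}(ii)}. An indexed category $\bD$ with essentially small
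fibres is a fixed point if and only if:
\begin{enumerate}[(i)]
\item $\bD(X)$ is a groupoid for $X$ outside $\cM$, and $y^*$ inverts all
arrows whenever $y$ is not invertible;
\item $\bD(X)$ satisfies the chain condition for $X$ in $\cM$;
\item for each non-invertible $y:Y\to X$ with $Y$ in $\cM$ and each $a$ in
$\bD(X)$, the object $y^*a$ is minimal in the category of
$\Aut_{\cC/X}(y)$-equivariant objects of $\bD(Y)$.
\end{enumerate}
\end{cor}

\begin{proof}
The smallest widespread sieve on $X$ consists of the non-invertible arrows if
$X$ is in $\cM$, and of all arrows otherwise. So (a) is (i).

The topos $[\cM\op,\Set]$ is locally a power of $\Set$. So (b) is (ii), by
Proposition \ref{prop:chain}.

An arrow $b\to\delta^*a$ is a family of $\Aut_{\cC/X}(y)$-equivariant arrows
$b_y\to y^*a$. It is indexed by the isomorphism classes of arrows $y:Y\to X$
with $Y$ in $\cM$, and its members can be chosen independently. So (c) is
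(iii).
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}[(i)]
\item The three conditions of Theorem \ref{thm:main} are independent. Over
simplicial sets, the constant poset $\{0<1\}$ violates only (a). Over $\Set$,
the poset $\mathbb Z$ violates only (b). For $\cC=(Y\to X)$, the inclusion
$\bD(X)=\{1\}\to\bD(Y)=\{0<1\}$ violates only (c).
\item Corollary \ref{cor:etendue} does not extend to all bases. In the last
example, give $Y$ an automorphism of order two over $X$. Let $\bD(Y)$ consist
of two incomparable elements below $1$, exchanged by this automorphism. The
result is fixed by Corollary \ref{cor:presheaf}. Yet for the object $1$ of
$\bD(X)$, the sieve $\Min(1)$ is empty and hence not widespread.
\end{enumerate}
\end{remarks}

\section{Stackification through the adjunction}\label{sec:stackification}

We close by returning to the problem raised in \cite[Chapter 5]{CZ}. Item (i)
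below is the consequence of the main theorem. Items (ii) and (iii) rest only on
the classical Morita invariance and groupoid case, and are recorded to complete
the answer.

\begin{prop}
Let $\bD$ be an essentially $J$-small indexed category.
\begin{enumerate}[(i)]
\item The unit $\bD\to\Gamma\Lambda\bD$ is a stackification if and only if
$s_J\bD$ satisfies \textup{(a)--(c)}.
\item Let $\sS$ be non-degenerate. Let $\mathcal K$ be a sub-2-category of
$\Topos\co/\sS$ which contains the image of $\Lambda$ and whose inclusion
reflects equivalences. Then no 2-functor $\Gamma'$ on $\mathcal K$ satisfies
$\Gamma'\Lambda\simeq s_J$.
\item Let $\bD^\simeq$ be the fibrewise maximal subgroupoid of $\bD$. Then
$s_J\bD$ is the full substack of $\Gamma\Lambda\bD$ on the local sections that
lift along $\Lambda(\bD^\simeq)\to\Lambda\bD$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Combine Proposition \ref{prop:unit} with Theorem \ref{thm:main}.

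(ii) Regard the monoid $M=\{1,e\}$ with $e^2=e$ and its Karoubi envelope
$\overline M$ as constant indexed categories. Then
$\Lambda M\to\Lambda\overline M$ is an equivalence. In $s_JM$ the sheaf of
endomorphisms of any object is locally $1+1$. In $s_J\overline M$ some global
object has terminal sheaf of endomorphisms. So these stacks are not equivalent.

(iii) The criterion of Lemma \ref{lem:pres} involves only isomorphisms, so
$\bD^\simeq$ is essentially $J$-small. Hence
$\Gamma\Lambda(\bD^\simeq)\simeq s_J(\bD^\simeq)$. This is the maximal
subgroupoid of $s_J\bD$, because sheafification commutes with $\Iso$ and
descent data consist of isomorphisms. The sections that lift are therefore the
objects of $s_J\bD$, which is full in $\Gamma\Lambda\bD$ by Proposition
\ref{prop:unit}.
\end{proof}

\end{document}
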